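\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mush}{\mu_{\mathrm{Sh}}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\tSymp}{\widetilde{\mathrm{Symp}}_0}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\tflux}{\widetilde{\mathrm{Flux}}_{\omega}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\HHH}{\mathrm{H}}

\begin{document}

\title[The bilinear form of Shelukhin's quasimorphism]{The bilinear form of Shelukhin's quasimorphism: a proof by homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
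Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that, on a closed connected symplectic manifold, the value of Shelukhin's quasimorphism $\mush$ on a commutator $[f,g]$ of symplectic isotopies is within the defect of an invariant alternating $\RR$-bilinear form in the fluxes of $f$ and $g$. We give a short elementary proof with the same error bound. The form is obtained by homogenizing $f\mapsto\mush([f,g])$, and the proof uses no free groups, bounded cohomology or perfectness theorems. As a supplement, we show that the form of every invariant homogeneous quasimorphism on the universal cover of the Hamiltonian group is $\RR$-bilinear. It follows that the space of non-extendable quasimorphisms is finite-dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: quasimorphisms evaluated on commutators}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Write $\tSymp(M,\omega)$ for the universal cover of the identity component of the symplectomorphism group $\Symp(M,\omega)$, and $\tHam(M,\omega)$ for that of the Hamiltonian group. They are related by the exact sequence
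\begin{equation}\label{eq=flux}
1\longrightarrow\tHam(M,\omega)\longrightarrow\tSymp(M,\omega)\xrightarrow{\ \tflux\ }\HHH^1(M;\RR)\longrightarrow 0 .
\end{equation}
Thus a function on $\tHam(M,\omega)$ can be evaluated on any commutator $[f,g]$ in $\tSymp(M,\omega)$, and one may ask how the value depends on the fluxes of $f$ and $g$.

For open manifolds, Rousseau \cite{Rou} showed that the Calabi invariant of $[f,g]$ is a fixed multiple of $\int_M\alpha\wedge\beta\wedge\omega^{n-1}$, where $\alpha$ and $\beta$ represent the fluxes. For closed manifolds, $\tHam(M,\omega)$ is perfect \cite{Ban}, so quasimorphisms take the place of the Calabi homomorphism. Kawasaki, Kimura, Matsushita and Mimura \cite{KKMM} evaluated Py's quasimorphism \cite{Py} on certain commutators for surfaces of genus at least two. Together with Maruyama \cite{Flux}, they then treated Shelukhin's quasimorphism $\mush$ \cite{She}, which exists on every closed symplectic manifold.

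\subsection{Main result: a short construction of $\bb_{\mush}$}

Our purpose is to give a simpler proof of the main theorem of \cite{Flux}. Below, $D(\mush)$ is the defect of $\mush$, and $a\sim_C b$ stands for $|a-b|\le C$.

\begin{mthm}[{the bilinear form of $\mush$; \cite[Theorem~1]{Flux}}]\label{mthm=main}
For every closed connected symplectic manifold $(M,\omega)$, the space $\HHH^1(M;\RR)$ carries an alternating $\RR$-bilinear form $\bb_{\mush}$ that is invariant under $\Symp(M,\omega)$ and satisfies
\begin{equation}\label{eq=main}
\mush([f,g])\sim_{D(\mush)}\bb_{\mush}\bigl(\tflux(f),\tflux(g)\bigr)
\end{equation}
for all $f,g\in\tSymp(M,\omega)$. This form is unique, and
\begin{equation}\label{eq=limit}
\bb_{\mush}\bigl(\tflux(f),\tflux(g)\bigr)=\lim_{k\to\infty}\frac{\mush([f^k,g])}{k}=\lim_{k\to\infty}\frac{\mush([f,g^k])}{k}.
\end{equation}
\end{mthm}

\subsection{Strategy of the proof and relation to earlier work}

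The proof in \cite{Flux} has an algebraic half, which produces a $\ZZ$-bilinear form, and a geometric half, which shows that this form is $\RR$-bilinear. The algebraic half runs as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item By a theorem of Banyaga, $\tHam(M,\omega)$ is the commutator subgroup of $\tSymp(M,\omega)$. So $\mush$ can be pulled back to $[F,F]$ for a free group $F$ mapping onto $\tSymp(M,\omega)$.
\item The pullback is split into an invariant homomorphism, called the core, and the restriction of a quasimorphism on $F$. This rests on \cite[Theorem~1.10]{Space}, which comes from a five-term exact sequence for cohomology relative to bounded cochains, and on the vanishing of the bounded cohomology of abelian groups.
\item The error in \eqref{eq=main} is controlled by a comparison of defects from \cite{Space}.
\item The values of the core on commutators are shown to descend from $F$ to $\HHH^1(M;\RR)$.
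\end{enumerate}
The limit formula \eqref{eq=limit} is deduced afterwards. The recent paper \cite{PartII} also works with cores. There, limits of $[g,x^k]/k$ are formed in a completed space of chains, and quasimorphisms are evaluated on them by means of the core \cite[Subsection~1.4]{PartII}.

We replace all four steps by taking the first limit in \eqref{eq=limit} as the definition. The function $(f,g)\mapsto\mush([f,g])$ is a quasimorphism in each variable, with defect at most $D(\mush)$. Homogenizing in $f$ moves it by at most $D(\mush)$, which is exactly \eqref{eq=main}. The same operation divides the defect in $g$ by $k$, so \emph{the limit is a homomorphism in $g$}. Skew-symmetry then makes it a homomorphism in $f$ as well. Removing a bounded error by such a limit is a classical device that goes back to Hyers \cite{Hyers}. The commutator identity we start from also appears in \cite{Flux}.

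In the geometric half we keep the idea of \cite[Subsections~4.5 and~6.1]{Flux}, which is to bound $\mush([f_t,g])$ for $t\in[0,1]$ along a flow $f_t$, and we shorten its execution. A geodesic cone expresses Shelukhin's action as the integral of one continuous function of time. Cauchy's functional equation then gives $\RR$-bilinearity.

\subsection{Notation and conventions}

We set $[f,g]=fgf^{-1}g^{-1}$ and $\NN=\{1,2,\dots\}$. All bilinear forms are real-valued, and all isotopies are smooth. Since $M$ is closed, we drop the superscripts and subscripts for compact support that are used in \cite{Flux}.

\section{Applications and organization of the paper}\label{sec=app}

Our construction applies to any group $G$, any normal subgroup $N$ with $G/N$ abelian, and any element $\mu$ of the space $\QQQ(N)^G$ of $G$-invariant homogeneous quasimorphisms on $N$. It yields an alternating $\ZZ$-bilinear form $\bb_\mu$ on $G/N$ (Theorem~\ref{thm=alg}). The two results of this section concern $\bb_\mu$. Neither is used in the proof of Theorem~\ref{mthm=main}.

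\subsection{Extendability}

The first result is known, and its case $\mu=\mush$ is \cite[Theorem~2]{Flux}. We include a direct proof because the second result depends on it.

\begin{thm}[{extendability; cf.\ \cite[Subsection~4.3]{Flux}}]\label{thm=ext}
Let $G$, $N$ and $\mu$ be as above, and let $P$ be a subgroup of $G$ containing $N$. Then $\mu$ extends to a homogeneous quasimorphism on $P$ if and only if $\bb_\mu$ vanishes on $P/N\times P/N$.
\end{thm}

\subsection{Automatic $\RR$-bilinearity}

In \cite[Subsection~4.3]{Flux} it is left open whether the space of non-extendable quasimorphisms for \eqref{eq=flux} is finite-dimensional. Bounds are proved there for the span of the Calabi quasimorphisms on a surface and under a continuity hypothesis \cite[Theorems~2.3 and~2.5]{Flux}. No such restriction is needed.

\begin{thm}[automatic $\RR$-bilinearity and finite dimensionality]\label{thm=auto}
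Let $(M,\omega)$ be a closed connected symplectic manifold. Set $G=\tSymp(M,\omega)$, $N=\tHam(M,\omega)$ and $m=\dim_\RR\HHH^1(M;\RR)$. Then $\bb_\mu$ is $\RR$-bilinear for every $\mu\in\QQQ(N)^G$. Moreover, the quotient of $\QQQ(N)^G$ by the subspace of elements that extend to homogeneous quasimorphisms on $G$ has dimension at most $m(m-1)/2$.
\end{thm}

A closely related result is due to Edtmair \cite{Edt}. He proved that commutator length is locally bounded on $\mathrm{Ham}(M,\omega)$, and deduced that homogeneous quasimorphisms on this group are $C^\infty$-continuous. We need only perfectness and a standard measurability argument from the theory of automatic continuity.

\subsection{Organization}

Section~\ref{sec=prelim} recalls the definitions. Sections~\ref{sec=alg} and~\ref{sec=geom} contain the whole proof of Theorem~\ref{mthm=main}. Theorems~\ref{thm=ext} and~\ref{thm=auto} are proved in Section~\ref{sec=proofs}. We do not revisit the results of \cite{Flux} on the Reznikov class or its computations of $\bb_{\mush}$ in examples.

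\section{Preliminaries}\label{sec=prelim}

\subsection{Symplectic geometry}\label{subsec=symp}

Elements of $\tSymp(M,\omega)$ are homotopy classes, with fixed ends, of symplectic isotopies starting at the identity. They are multiplied pointwise. An isotopy generated by vector fields $X_t$ has flux $\int_0^1[\iota_{X_t}\omega]\,dt$. For the exactness of \eqref{eq=flux}, see \cite{Ban} or \cite[Chapter~10]{MS}.

An element $\theta\in\Symp(M,\omega)$ acts on $\tSymp(M,\omega)$ by the automorphism
\[
\theta\cdot[\{\psi^t\}]=[\{\theta\psi^t\theta^{-1}\}].
\]
This action preserves $\tHam(M,\omega)$, so it passes to $\HHH^1(M;\RR)$ through \eqref{eq=flux}. The invariance in Theorem~\ref{mthm=main} refers to this induced action. Conjugation by $g\in\tSymp(M,\omega)$ coincides with the action of its endpoint $\bar g$.

Given $v\in\HHH^1(M;\RR)$, choose a closed form $\alpha$ representing $v$. Let $\psi^t$ be the flow of the vector field $X$ with $\iota_X\omega=\alpha$. For $s\in\RR$ we put
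\begin{equation}\label{eq=flow}
f_s=\bigl[\{\psi^{st}\}_{t\in[0,1]}\bigr]\in\tSymp(M,\omega),\qquad\text{so that}\quad\tflux(f_s)=sv .
\end{equation}

\subsection{Invariant quasimorphisms}

A function $\phi$ from a group to $\RR$ is a \emph{quasimorphism} if its \emph{defect}
\[
D(\phi)=\sup_{x,y}|\phi(xy)-\phi(x)-\phi(y)|
\]
is finite. It is \emph{homogeneous} if $\phi(x^k)=k\phi(x)$ for all $x$ and all $k\in\ZZ$. A function $\mu$ on a normal subgroup $N$ of $G$ is \emph{$G$-invariant} if $\mu(gxg^{-1})=\mu(x)$ for all $g\in G$ and $x\in N$.

\begin{lem}[{homogenization; \cite[Lemma~2.21]{Cal}}]\label{lem=homog}
For a quasimorphism $\phi$, the limit $\phi_{\mathrm h}(x)=\lim_{k\to\infty}\phi(x^k)/k$ exists. It is a homogeneous quasimorphism, and $\phi_{\mathrm h}(x)\sim_{D(\phi)}\phi(x)$ for all $x$.
\end{lem}

Here the limit exists because $\phi(x^k)+D(\phi)$ is subadditive in $k$, and the estimate comes from $\phi(x^k)\sim_{(k-1)D(\phi)}k\phi(x)$.

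\subsection{Shelukhin's quasimorphism}

Let $\mathcal S\to M$ be the bundle of $\omega$-compatible complex structures on the tangent spaces, and let $\mathcal J$ be its space of smooth sections. The fibers are copies of $\mathrm{Sp}(2n,\RR)/\mathrm U(n)$, so they are complete, simply connected and non-positively curved. Their invariant K\"ahler form $\sigma$ defines the $2$-form $\Omega(A,B)=\int_M\sigma(A,B)\,\omega^n$ on $\mathcal J$. We write $[J_0,J_1]$ for the fiberwise geodesic from $J_0$ to $J_1$, and $S(J)\in C^\infty(M)$ for the Hermitian scalar curvature of $J$. Symplectomorphisms act on $\mathcal J$ by push-forward, and $S(h\cdot J)=S(J)\circ h^{-1}$.

Fix $J\in\mathcal J$. Let $\{h_t\}_{t\in[0,1]}$ be a Hamiltonian isotopy from the identity, with Hamiltonian $H_t$ of mean zero. Set
\begin{equation}\label{eq=nu}
\nu_J\bigl([\{h_t\}]\bigr)=\int_\Delta\Omega-\int_0^1\!\!\int_M S(h_t\cdot J)\,H_t\,\omega^n\,dt ,
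\end{equation}
where $\Delta$ is any disk in $\mathcal J$ bounded by the path $\{h_t\cdot J\}$ followed by $[h_1\cdot J,J]$.

\begin{prop}[{\cite[Theorem~1, Proposition~1.1 and Corollary~1]{She}}]\label{prop=She}
Formula \eqref{eq=nu} gives a well-defined quasimorphism $\nu_J$ on $\tHam(M,\omega)$. Its homogenization $\mush$ is independent of $J$ and invariant under $\Symp(M,\omega)$. In particular, $\mush$ is $\tSymp(M,\omega)$-invariant.
\end{prop}

\section{Constructing $\ZZ$-bilinear forms by homogenization}\label{sec=alg}

The following is \cite[Theorem~4.2]{Flux} without the assumption $N=[G,G]$.

\begin{thm}[the $\ZZ$-bilinear form of an invariant quasimorphism]\label{thm=alg}
Let $p\colon G\to\Gamma$ be a homomorphism onto an abelian group, with kernel $N$, and let $\mu\in\QQQ(N)^G$. There is a unique alternating $\ZZ$-bilinear form $\bb_\mu$ on $\Gamma$ such that
\begin{equation}\label{eq=alg}
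\mu([f,g])\sim_{D(\mu)}\bb_\mu(p(f),p(g))\qquad\text{for all }f,g\in G.
\end{equation}
It is given by
\begin{equation}\label{eq=alglimit}
\bb_\mu(p(f),p(g))=\lim_{k\to\infty}\frac{\mu([f^k,g])}{k}=\lim_{k\to\infty}\frac{\mu([f,g^k])}{k}.
\end{equation}
\end{thm}

\begin{proof}
Put $D=D(\mu)$ and $c(f,g)=\mu([f,g])$. We have the identities
\[
[g,f]=[f,g]^{-1},\qquad [f_1f_2,g]=\bigl(f_1[f_2,g]f_1^{-1}\bigr)\,[f_1,g].
\]
Since $\mu$ is homogeneous and $G$-invariant, they show that $c$ is skew-symmetric and that $c(f_1f_2,g)\sim_D c(f_1,g)+c(f_2,g)$. So $c$ is a quasimorphism of defect at most $D$ in each variable. By Lemma~\ref{lem=homog}, the limit
\[
B(f,g)=\lim_{k\to\infty}\frac{c(f^k,g)}{k}
\]
exists, is homogeneous in $f$, and satisfies $B(f,g)\sim_D c(f,g)$. It has three further properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{$B(f,\cdot)$ is a homomorphism.} Divide $c(f^k,g_1g_2)\sim_D c(f^k,g_1)+c(f^k,g_2)$ by $k$ and let $k\to\infty$.
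\item \emph{$B(f,\cdot)$ vanishes on $N$.} For $x\in N$ and every $k$,
\[
c(f^k,x)\sim_D\mu(f^kxf^{-k})+\mu(x^{-1})=0 .
\]
\item \emph{$B$ is skew-symmetric.} By (1) and homogeneity, for every $k\in\NN$,
\[
k\bigl(B(f,g)+B(g,f)\bigr)=B(f,g^k)+B(g^k,f)\sim_{2D}c(f,g^k)+c(g^k,f)=0 .
\]
\end{enumerate}
Hence $B$ descends to an alternating $\ZZ$-bilinear form $\bb_\mu$ on $\Gamma$, and \eqref{eq=alg} holds.

Finally, any $\ZZ$-bilinear form satisfying \eqref{eq=alg} also satisfies \eqref{eq=alglimit}: replace $f$ by $f^k$, or $g$ by $g^k$, and divide by $k$. This also gives uniqueness.
\end{proof}

\section{$\RR$-bilinearity of $\bb_{\mush}$ and the proof of Theorem~\ref{mthm=main}}\label{sec=geom}

\subsection{Two lemmas}

The first lemma is classical.

\begin{lem}[Cauchy's equation]\label{lem=Cauchy}
An additive function $a\colon\RR\to\RR$ that is bounded on $[0,\epsilon]$ for some $\epsilon>0$ is $\RR$-linear.
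\end{lem}

\begin{proof}
The additive function $s\mapsto a(s)-s\,a(\epsilon)/\epsilon$ has period $\epsilon$. So it is bounded on $\RR$, and therefore zero.
\end{proof}

\begin{lem}[boundedness along an isotopy]\label{lem=cone}
Let $\{h_t\}_{t\in[0,1]}$ be a Hamiltonian isotopy from the identity, and put $x_s=[\{h_{st}\}_{t\in[0,1]}]\in\tHam(M,\omega)$. Then $\mush(x_s)$ is bounded for $s\in[0,1]$.
\end{lem}

\begin{proof}
Let $r\mapsto u(r,t)$, $r\in[0,1]$, be the geodesic $[J,h_t\cdot J]$. By the Cartan--Hadamard theorem, $u(r,t)=\exp_J\bigl(r\exp_J^{-1}(h_t\cdot J)\bigr)$ fiberwise, and $u$ is a smooth map $[0,1]^2\times M\to\mathcal S$. It equals $J$ when $r=0$ or $t=0$. Its restriction to $(r,t)\in[0,1]\times[0,s]$ can therefore serve as the disk $\Delta$ for $x_s$. Substituting it in \eqref{eq=nu} gives
\[
\nu_J(x_s)=\int_0^s\kappa(t)\,dt,\qquad
\kappa(t)=\int_M\left(\int_0^1\sigma(\partial_ru,\partial_tu)\,dr-S(h_t\cdot J)\,H_t\right)\omega^n .
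\]
The function $\kappa$ does not depend on $s$, and it is continuous because $M$ is compact. By Lemma~\ref{lem=homog}, $|\mush(x_s)|\le\max|\kappa|+D(\nu_J)$.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm=main}}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=main}}]
Apply Theorem~\ref{thm=alg} to the sequence \eqref{eq=flux} and to $\mush$. This gives a unique alternating $\ZZ$-bilinear form $\bb_{\mush}$ with \eqref{eq=main}, and it satisfies \eqref{eq=limit}. For $\theta\in\Symp(M,\omega)$ we have $[(\theta\cdot f)^k,\theta\cdot g]=\theta\cdot[f^k,g]$. So \eqref{eq=limit} and Proposition~\ref{prop=She} show that $\bb_{\mush}$ is invariant.

It remains to prove $\RR$-linearity in the first variable, since skew-symmetry then gives it in the second. Fix $v,w\in\HHH^1(M;\RR)$. Take $\alpha$, $X$, $\psi^t$ and $f_s$ for $v$ as in \eqref{eq=flow}, and take $g$ with flux $w$. The commutator $[f_s,g]$ is represented by $\{h_{st}\}_{t\in[0,1]}$, where
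\[
h_t=\psi^t\,\bar g\,\psi^{-t}\,\bar g^{-1}.
\]
This isotopy is generated by $X-(\psi^t\bar g)_*X$, whose contraction with $\omega$ is $\alpha-(\psi^t\bar g)_*\alpha$. That form is exact because $\psi^t\bar g$ is isotopic to the identity, so $\{h_t\}$ is Hamiltonian. By Lemma~\ref{lem=cone}, the additive function
\[
s\longmapsto\bb_{\mush}(sv,w)\sim_{D(\mush)}\mush([f_s,g])
\]
is bounded on $[0,1]$. By Lemma~\ref{lem=Cauchy}, it is $\RR$-linear.
\end{proof}

\section{Proofs of the applications}\label{sec=proofs}

\subsection{Extendability}

We use Bavard's lemma (\cite{Bav}; see \cite[Lemma~2.24]{Cal}): every homogeneous quasimorphism $\phi$ on a group satisfies $D(\phi)=\sup_{x,y}|\phi([x,y])|$. The step across a cyclic quotient in the proof below is also known; compare \cite[Section~5]{PartII}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm=ext}}]
If $\mu$ extends to $P$, then it is bounded on the commutators $[f,g]$ with $f,g\in P$. By \eqref{eq=alglimit}, $\bb_\mu$ vanishes on $P/N\times P/N$.

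Conversely, assume this vanishing. By \eqref{eq=alg}, $|\mu([f,g])|\le D=D(\mu)$ for all $f,g\in P$. Consider the pairs $(K,\phi)$ where $N\leqslant K\leqslant P$ and $\phi$ is a homogeneous quasimorphism on $K$ extending $\mu$. Bavard's lemma gives $D(\phi)\le D$ for each of them. So the union of a chain of pairs is again a pair, and Zorn's lemma provides a maximal pair $(K,\phi)$.

The subgroup $K$ is normal because $G/N$ is abelian. For $g\in P$ and $x\in K$ we have $\phi(gxg^{-1})=\phi([g,x]x)\sim_{2D}\phi(x)$. Applying this to the powers of $x$ shows that $\phi$ is $P$-invariant.

Suppose that there is $g\in P\setminus K$, and let $d\le\infty$ be its order in $P/K$. Each element of $\langle K,g\rangle$ has a unique normal form $xg^k$ with $x\in K$, where $k\in\ZZ$ if $d=\infty$ and $0\le k<d$ otherwise. Define $\phi'(xg^k)=\phi(x)$. The normal form of a product is
\[
xg^k\cdot yg^l=\bigl(x\,(g^kyg^{-k})\,z\bigr)\,g^j ,
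\]
where either $z=1$, or $d<\infty$ and $z=g^d$. Since $\phi$ is $P$-invariant, $\phi'$ is a quasimorphism. Its homogenization extends $\phi$, contradicting maximality. Hence $K=P$.
\end{proof}

\subsection{Automatic $\RR$-bilinearity}

We use three classical results.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $\tHam(M,\omega)$ is perfect for closed $M$ (Banyaga \cite{Ban}).
\item A subset of $\RR$ that is a continuous image of a Polish space is Lebesgue measurable (Lusin; see \cite[Theorem~21.10]{Kec}).
\item If a measurable set $A\subset\RR$ has positive measure, then $A-A$ is a neighborhood of $0$ (Steinhaus \cite{Ste}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\textup{\ref{thm=auto}}]
Let $\mu\in\QQQ(N)^G$ and $D=D(\mu)$. Fix $v,w\in\HHH^1(M;\RR)$, take $f_s$ as in \eqref{eq=flow} and $g$ with flux $w$, and put $a(s)=\bb_\mu(sv,w)$. For $k\in\NN$, let $A_k$ be the set of $s\in\RR$ for which $[f_s,g]$ is a product of $k$ commutators of elements of $N$. By (1), these sets cover $\RR$.

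With the topology lifted from the $C^\infty$-topology, $G$ is a Hausdorff topological group. The space $E=C^\infty([0,1]\times M)$ is Polish. The map $E\to G$ sending a Hamiltonian to the class of its isotopy is continuous and has image $N$. The map $s\mapsto[f_s,g]$ is also continuous. So $A_k$ is the projection of a closed subset of $\RR\times E^{2k}$, and it is measurable by (2). Hence some $A_k$ has positive measure.

For $x,y\in N$ we have $\mu([x,y])\sim_D\mu(xyx^{-1})+\mu(y^{-1})=0$. Thus $|\mu([f_s,g])|\le(2k-1)D$ for $s\in A_k$, and \eqref{eq=alg} gives $|a|\le2kD$ on $A_k$. Since $a$ is additive, $|a|\le4kD$ on $A_k-A_k$. By (3) and Lemma~\ref{lem=Cauchy}, $a$ is $\RR$-linear. Hence $\bb_\mu$ is $\RR$-bilinear.

The map $\mu\mapsto\bb_\mu$ is linear by \eqref{eq=alglimit}. By Theorem~\ref{thm=ext}, its kernel consists of the elements that extend to $G$. Its values lie in the space of alternating $\RR$-bilinear forms on $\HHH^1(M;\RR)$, which has dimension $m(m-1)/2$.
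\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem{Bav} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. (2) \textbf{37} (1991), 109--150.

\bibitem{Cal} D.~Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{Edt} O.~Edtmair, \emph{Smooth perfectness of Hamiltonian diffeomorphism groups}, arXiv:2509.16327.

\bibitem{Hyers} D.~H.~Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem{Flux} M.~Kawasaki, M.~Kimura, S.~Maruyama, T.~Matsushita and M.~Mimura, \emph{Flux homomorphism and bilinear form constructed from Shelukhin's quasimorphism}, arXiv:2503.10283.

\bibitem{Space} M.~Kawasaki, M.~Kimura, S.~Maruyama, T.~Matsushita and M.~Mimura, \emph{The space of nonextendable quasimorphisms}, Algebr. Geom. Topol. \textbf{25} (2025), 1169--1226.

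\bibitem{PartII} M.~Kawasaki, M.~Kimura, S.~Maruyama, T.~Matsushita and M.~Mimura, \emph{Coarse geometry of stable mixed commutator length II: coarse kernels for nilpotent quotients}, arXiv:2611.16600.

\bibitem{KKMM} M.~Kawasaki, M.~Kimura, T.~Matsushita and M.~Mimura, \emph{Commuting symplectomorphisms on a surface and the flux homomorphism}, arXiv:2102.12161.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics \textbf{156}, Springer, 1995.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

\bibitem{Py} P.~Py, \emph{Quasi-morphismes et invariant de Calabi}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 177--195.

\bibitem{Rou} G.~Rousseau, \emph{Diff\'eomorphismes d'une vari\'et\'e symplectique non-compacte}, Comment. Math. Helv. \textbf{53} (1978), 622--633.

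\bibitem{She} E.~Shelukhin, \emph{The action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures}, Comment. Math. Helv. \textbf{89} (2014), 69--123. Numbering as in arXiv:1105.5814.

\bibitem{Ste} H.~Steinhaus, \emph{Sur les distances des points dans les ensembles de mesure positive}, Fund. Math. \textbf{1} (1920), 93--104.

\end{thebibliography}

\end{document}
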